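# Superpotentials and Quantum Moduli Spaces From Families of Worldsheet Instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beasley and Witten found that a one-parameter family of heterotic worldsheet instantons generates a four-fermion $F$-term. They left open whether this term is cohomologically nontrivial, whether it destroys the perturbative fibration of the moduli space, and whether the family can also generate a superpotential. We show that all three can happen. We derive a closed formula for the superpotential of a family, valid whenever the curves form a $\mathbb P^1$-bundle over a rational base, and we show that it can be nonzero. We then construct a compact, anomaly-free background in which the deformed moduli space is given explicitly by $x_1y_1+x_2y_2+x_3y_3=-\Lambda$, and we prove that the deformation class is nonzero.

## 1. Introduction

In heterotic compactification on a Calabi-Yau threefold $X$ with gauge bundle $V$, an isolated rational curve contributes a ratio of one-loop determinants to the superpotential [2,3]. Curves that move in a family carry extra fermion zero-modes, and their effect is much less well understood.

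Beasley and Witten [1] showed that a one-parameter family generates an interaction

$$\delta S=\int d^4x\,d^2\theta\;\omega_{\bar i\bar j}\,\bar D_{\dot\alpha}\bar\Phi^{\bar i}\,\bar D^{\dot\alpha}\bar\Phi^{\bar j}.\tag{1.1}$$

With one index raised, $\omega$ defines a class in $H^1(\mathcal M_0,T\mathcal M_0)$, where $\mathcal M_0$ is the perturbative moduli space. Their analysis raised three questions that it did not answer.

1. Can the extra zero-modes be lifted, so that the family generates a superpotential?
2. Is the class of $\omega$ ever nonzero, and can the deformed moduli space be found explicitly?
3. In perturbation theory the complexified Kähler moduli fiber over the moduli of $X$ and $V$. Can the deformation destroy this fibration?

The purpose of this paper is to answer each question affirmatively. We work at string tree level and at large volume.

*The Idea in Brief*

Suppose the curves sweep out a $\mathbb P^1$-bundle $\mathcal F$ over a rational base. Anomaly cancellation then forces the left-moving fermions to have zero-modes on every curve. These combine with the extra right-moving zero-modes in the four-fermion coupling to the gauge curvature $F$, and we find

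$$W_{\mathcal F}=\frac1{2\pi i}\int_{\mathcal F}{\rm Tr}\,\big(\mathcal J\wedge F\!\cdot r\big).\tag{1.2}$$

Here $\mathcal J$ is the one-point function of the gauge current, and $r$ is a canonical $(0,1)$-form valued in $TX$.

For a suitable extension of line bundles, (1.2) is a nonzero multiple of the extension modulus $\Sigma$. If $\Sigma$ also has a classical coupling $\Sigma\,x\cdot y$, then on the branch where $x$ and $y$ are nonzero it acts as a Lagrange multiplier. On that branch the instanton deforms the constraint $x\cdot y=0$.

*Plan of the Paper*

In Section 2 we recall how a tadpole determines a deformation class. In Section 3 we derive (1.2), check it against the formula for isolated curves, and evaluate it. In Section 4 we construct the compact example, and in Section 5 we determine its quantum moduli space.

Several ingredients come from earlier work. The Lagrange multiplier is the one used for supersymmetric QCD in [4,5]. The localization framework is that of [6], which formally allows instanton loci of positive dimension. Katz and Sharpe [7] used the four-fermion term and the Atiyah class to absorb excess zero-modes in correlators of charged states, and (1.2) is a counterpart for the neutral superpotential. Our check by degeneration is in the spirit of [8], and we use the effective theory at a stability wall developed in [9].

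Nonzero heterotic superpotentials have been established for isolated curves [10], and there is indirect evidence that smooth isolated curves are not the only source [11]. For D-brane instantons, the lifting of zero-modes and higher $F$-terms were studied in [12,13]. We know of no earlier heterotic computation of a nonzero neutral superpotential, or of a nonzero deformation class, from a family of curves.

## 2. General Remarks on Tadpoles and Deformations

Consider chiral fields $\Sigma$ and $\Phi^i$ with

$$W=\Sigma\,\big(f(\Phi)+\Lambda\big)+O(\Sigma^2),\tag{2.1}$$

where $\Lambda$ is a small holomorphic function produced by instantons. Let $\mathcal M_0$ be the locus where $\Sigma=f=0$ and $df\neq0$. Near $\mathcal M_0$ the equations $\partial W/\partial\Phi^i=0$ force $\Sigma=0$, so the vacua form the space

$$\mathcal M=\{\Sigma=0,\ f=-\Lambda\}.\tag{2.2}$$

Since $W$ vanishes on $\mathcal M$, the same conclusion holds in supergravity.

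Choose a smooth $(1,0)$ vector field $v$ along $\mathcal M_0$ with $df(v)=1$. To first order, the map $\Phi\mapsto\Phi-\Lambda v$ carries $\mathcal M_0$ to $\mathcal M$. It gives $d\Phi^i$ the $(0,1)$ component $-\Lambda\bar\partial v^i$. The deformation class is therefore represented by

$$\omega=\Lambda\,\bar\partial v,\tag{2.3}$$

which is tangent to $\mathcal M_0$ because $df(\bar\partial v)=0$. This class appears in (1.1) once $\Sigma$ and $f$, which are massive along $\mathcal M_0$, are integrated out [5].

We will apply (2.3) near a point where $\Sigma$ and all the $\Phi^i$ are massless. The field space there is a Stein domain, so $H^1(T)=0$. Any term of the form (1.1) generated directly on this domain can thus be removed by a field redefinition, which we make equivariant by averaging over the compact symmetry group. The redefinition changes $W$ by multiples of its classical first derivatives. These are at least quadratic in the fields, so the tadpole is unaffected. Hence (2.3) is the complete class.

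## 3. The Superpotential From a Family of Rational Curves

We take the ${\rm Spin}(32)/\mathbb Z_2$ gauge bundle to be $V\oplus V^*$ plus a trivial bundle, with $c_1(V)$ even and ${\rm ch}_2(V)=-c_2(X)$ [14]. Let $\pi:\mathcal F\to\mathcal B$ be a $\mathbb P^1$-bundle over a curve of genus $g$, embedded in $X$. We assume that $V$ has degree zero on the fibers $C_t$. Here $t$ is a coordinate on $\mathcal B$, and $z$ will be a coordinate on $C_t$.

### 3.1 Preliminaries

*Worldsheet Fields*

As in [6,7], we twist the right-moving fermions. The scalar supercharge acts by

$$Q\phi^k=0,\qquad Q\bar\phi^{\bar k}=\psi^{\bar k},\qquad Q\psi^{\bar k}=0,\qquad Q\rho^k_{\bar z}=\partial_{\bar z}\phi^k .$$

The left-moving fermions $\lambda$ are sections of $V\otimes\mathcal O(-1)$. In a holomorphic frame the connection is $A_kd\phi^k$, with curvature $F_{\bar lk}=\partial_{\bar l}A_k$. Apart from the topological term, the action is

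$$I=\tau\,Q\!\int G_{k\bar l}\,\rho^k_{\bar z}\,\partial_z\bar\phi^{\bar l}+\int\bar\lambda\,(\partial_{\bar z}+\mathcal A)\,\lambda,\tag{3.1}$$

$$\mathcal A=Q(A_k\rho^k_{\bar z})=A_k\partial_{\bar z}\phi^k+F_{\bar lk}\,\psi^{\bar l}\rho^k_{\bar z}.\tag{3.2}$$

The superpotential is the genus-zero path integral modulo $PSL_2(\mathbb C)$, and it is independent of $\tau$.

*Right-Moving Zero-Modes*

The normal bundle of $C_t$ is $\mathcal O\oplus\mathcal O(-2)$. There is one zero-mode $\psi_0=Q\bar t$ along the family and one zero-mode $\rho_0$ in $H^1(C_t,TX)$. These are the two extra zero-modes of [1].

The normal bundle of $\mathcal F$ is $K_{\mathcal F}$. The group

$$H^1(\mathcal F,K_{\mathcal F}\otimes\pi^*T\mathcal B)=H^1(\mathcal F,K_{\mathcal F/\mathcal B})=\mathbb C$$

has a generator whose integral on each fiber is one. Since $R^1\pi_*T\mathcal F=0$, we have $H^2(\mathcal F,T\mathcal F\otimes\pi^*T\mathcal B)=0$. The generator therefore lifts to a $\bar\partial$-closed form

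$$r=r_{\bar z}\,d\bar z+r_{\bar t}\,d\bar t\in\Omega^{0,1}(\mathcal F,TX\otimes\pi^*T\mathcal B),\qquad \partial_{\bar t}r_{\bar z}=\partial_{\bar z}r_{\bar t}.\tag{3.3}$$

By adding an exact form we can make $r_{\bar z}$ harmonic on each fiber. It is then the wavefunction of $\rho_0$.

*Vanishing of the Determinant*

Let $\Psi_t(\mathcal A)$ be the product of $\det(\partial_{\bar z}+\mathcal A)$, the classical exponential, and the inverse determinant of the nonzero bosonic modes. The last two factors never vanish. By anomaly cancellation, $\Psi_t(0)$ is a holomorphic section of $K_{\mathcal B}^2$ ([1], §4.2).

The degree can be confirmed directly. The family index theorem gives the determinant line of $\lambda$ the degree

$$-\int_{\mathcal F}{\rm ch}_2(V)=c_2(X)\cdot\mathcal F=c_2(\mathcal F)-K_{\mathcal F}^2=4(g-1).\tag{3.4}$$

For $g=0$ this is negative. Hence *if the base is rational, $\Psi_t(0)$ vanishes identically*, and $V$ is nontrivial on every fiber. For $g\geq1$ we assume this vanishing in what follows.

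The expansion of $\Psi_t$ thus begins at first order,

$$\Psi_t(\mathcal A)=\int_{C_t}{\rm Tr}(\mathcal J\mathcal A)+O(\mathcal A^2).\tag{3.5}$$

The derivative of a section at one of its zeros needs no connection, so $\mathcal J$ is unambiguous. The linear term vanishes when $\mathcal A$ is pure gauge, and it varies holomorphically with $t$. Therefore

$$\mathcal J\in H^0\big(\mathcal F,\ {\rm End}\,V\otimes K_{\mathcal F}\otimes\pi^*K_{\mathcal B}\big).$$

The derivative of a determinant is its matrix of cofactors. If $\lambda$ has exactly one zero-mode, $\mathcal J$ is a nonzero multiple of the product of the zero-modes of $\lambda$ and $\bar\lambda$. If there are more zero-modes, $\mathcal J=0$.

### 3.2 Computing the Superpotential

*Localization*

We rescale the nonzero modes of $\bar\phi$ and $\psi$ by $1/\tau$, with cancelling Jacobians, and send $\tau\to\infty$. These modes then survive only linearly in the first term of (3.1), where they are Lagrange multipliers.

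The modes of $\psi$ force $\rho$ to be harmonic, and the modes of $\bar\phi$ impose the $Q$-variation of that condition:

$$\rho_{\bar z}=\rho_0\,r_{\bar z},\qquad \partial_{\bar z}\phi=\psi_0\rho_0\,\partial_{\bar t}r_{\bar z}.$$

The Jacobian of these constraints is the bosonic determinant already included in $\Psi_t$. Because $\psi_0^2=\rho_0^2=0$, the constraints can be solved exactly. By (3.3),

$$\phi=\phi_t+\delta\phi,\qquad\delta\phi=\psi_0\rho_0\,r_{\bar t},\tag{3.6}$$

where $\phi_t$ is the holomorphic embedding of $C_t$.

We now substitute (3.6) into (3.2) and use

$$A_k\partial_{\bar z}\delta\phi^k=\partial_{\bar z}(A_k\delta\phi^k)-F_{\bar zk}\,\delta\phi^k.$$

The first term is removed when we identify $\phi^*V$ with $\phi_t^*V$ by parallel transport. What remains is

$$\mathcal A=\psi_0\rho_0\,\big(F_{\bar tk}\,r^k_{\bar z}-F_{\bar zk}\,r^k_{\bar t}\big).\tag{3.7}$$

The bracket is the $\bar t\bar z$ component of the $(0,2)$-form $F\!\cdot r=F_{\bar lk}\,d\bar\phi^{\bar l}\wedge r^k$. Its first term is the four-fermion coupling, and its second is due to the displacement of the curve.

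*Integrating Over the Base*

The other factors in the measure may also depend on $\psi_0\rho_0$. Any such dependence multiplies $\Psi_t(0)=0$ and drops out. Inserting (3.7) into (3.5) and integrating over $\psi_0$, $\rho_0$ and $\mathcal B$ gives

$$W_{\mathcal F}=\frac1{2\pi i}\int_{\mathcal F}{\rm Tr}\,\big(\mathcal J\wedge F\!\cdot r\big).\tag{3.8}$$

The integrand is a $(2,2)$-form. The universal constant is fixed in Section 3.3, up to a sign convention for the fermion measure.

The result is independent of our choices. A change of connection, or an exact change of $r$, alters $F\!\cdot r$ by an exact form, and $\mathcal J$ is holomorphic. Two lifts in (3.3) differ in cohomology by $d\bar t\otimes v$, with $v$ tangent to $\mathcal F$ and holomorphic on each fiber. This is also the freedom to add a zero-mode in (3.6). The resulting fiber integral is the variation of $\Psi_t(0)$ when the curve moves along $v$, and this variation is zero.

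### 3.3 Comparison With Isolated Curves

When $g\geq2$, a deformation of $X$ can break the family into isolated curves. This gives a derivation of (3.8) that does not use the four-fermion term.

Let $\epsilon(\nu,a)$ be a first-order deformation of $(X,V)$, with $\nu\in\Omega^{0,1}(TX)$ and $a\in\Omega^{0,1}({\rm End}\,V)$. Integrability is Atiyah's condition

$$\bar\partial a=-F\!\cdot\nu .\tag{3.9}$$

The normal component of $\nu|_{\mathcal F}$ is a class $s\in H^1(\mathcal F,K_{\mathcal F})=H^0(\mathcal B,K_{\mathcal B})$. After a diffeomorphism we may write $\nu|_{\mathcal F}=s\,r+d\bar t\otimes v$, with $v$ as above.

The obstruction to deforming $C_t$ is $\epsilon s(t)$. Suppose $s$ has simple zeros $t_i$. The curves over these points survive, and the lifted normal mode of each contributes $1/\epsilon s'(t_i)$. By (3.5), the remaining factors contribute $\epsilon P(t_i)$, where

$$P(t)=\int_{C_t}{\rm Tr}(\mathcal Ja).$$

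As $\epsilon\to0$, the standard formula for isolated curves [3] therefore tends to

$$\sum_i\frac{P(t_i)}{s'(t_i)}=\pm\frac1{2\pi i}\int_{\mathcal B}\frac{\bar\partial P}{s},$$

where we have used Stokes' theorem. By (3.9), $\bar\partial P=\pm s\int_{C_t}{\rm Tr}(\mathcal J\wedge F\!\cdot r)$, since the term in $v$ again vanishes. The one-form $s$ cancels, and we recover (3.8).

### 3.4 Nonvanishing of $W_{\mathcal F}$

Let $L_\pm$ be line bundles of degree $\pm1$ on the fibers, and let $\sigma$ be the section of $\mathcal O(\mathcal F)$ that vanishes on $\mathcal F$. Consider an extension

$$0\to L_-\to\mathcal E\to L_+\to0\tag{3.10}$$

with class $\sigma\zeta$, where $\zeta\in H^1\big(X,L_-L_+^{-1}(-\mathcal F)\big)$. Take $V=\mathcal E\oplus V'$, with $V'$ trivial on each fiber.

The extension splits on $\mathcal F$. Each fiber carries one zero-mode of $\lambda$, valued in $L_+$, and one of $\bar\lambda$, valued in $L_-^{-1}$. Neither vanishes anywhere. Thus $\mathcal J$ trivializes $L_+L_-^{-1}\otimes K_{\mathcal F}\otimes\pi^*K_{\mathcal B}$, and

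$$\mathcal J\zeta|_{\mathcal F}\in H^1(\mathcal F,\pi^*K_{\mathcal B})=H^1(\mathcal B,K_{\mathcal B})=\mathbb C .$$

In a smooth splitting of $\mathcal E$, choose the $(1,0)$ part of the connection to be diagonal. The trace in (3.8) selects the ${\rm Hom}(L_+,L_-)$ block of $F$. This block is $\nabla^{1,0}(\sigma\zeta)$, which equals $d\sigma\wedge\zeta$ along $\mathcal F$. Since $d\sigma(r)$ has integral one on each fiber,

$$W_{\mathcal F}=\pm\frac1{2\pi i}\int_{\mathcal B}\mathcal J\zeta .\tag{3.11}$$

So *the family generates a nonzero superpotential exactly when the class $\zeta|_{\mathcal F}$ is nonzero*. The effect depends on the first normal derivative of the bundle and cannot be seen from $V|_{\mathcal F}$ alone.

## 4. A Compact Example

### 4.1 The Threefold

Let $(u,t)$ be coordinates on $\mathbb P^1\times\mathbb P^1$. Write $D_1$ and $D_2$ for the classes of $\{u={\rm const}\}$ and $\{t={\rm const}\}$, and set $\mathcal O(m,n)=\mathcal O(mD_1+nD_2)$. We use the same symbols for pullbacks.

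Let $Y_0$ be the $\mathbb P^1$-bundle over this surface with fiber coordinates $[\sigma:\xi]$, where $S=\{\sigma=0\}$ has normal bundle $\mathcal O(-2,-2)$ and $\xi$ is a section of $H=S+2D_1+2D_2$. Then $-K_{Y_0}=2H$, and $H$ is trivial on $S$.

Choose five distinct points $u_i$ and five quadratic forms $p_i(t)$. We take $p_1=p_2=p_3=0$, and $p_4,p_5$ with no common zero. Let $Y$ be the blowup of $Y_0$ along the disjoint rational curves

$$\Gamma_i=\{u=u_i,\ \xi=\sigma\,p_i(t)\},$$

with exceptional divisors $E_i$.

We claim that $-K_Y=2H-\sum E_i$ has no base points. Any one or two of the $\Gamma_i$ are cut out by sections of $H$, so $H-E_l$ and $H-E_l-E_m$ have no base points. Quadratic interpolation in $u$ through any three of the curves gives a divisor $T_{ijk}$ of class $H-E_i-E_j-E_k$. The base locus of $-K_Y$ thus lies in every $T_{ijk}$.

Where $p_4\neq0$, the images of $T_{123}$ and $T_{124}$ in $Y_0$ meet only along $\Gamma_1\cup\Gamma_2$. They meet transversely, so the blowup separates them. The same holds for $T_{123}$ and $T_{125}$ where $p_5\neq0$. This proves the claim.

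By Bertini's theorem, $|-2K_Y|$ has a smooth member disjoint from $S$. Let $X$ be the double cover of $Y$ branched along it. Then $K_X$ is trivial, and for any line bundle $L$ on $Y$,

$$H^q(X,L)=H^q(Y,L)\oplus H^{3-q}(Y,L^{-1})^* .\tag{4.1}$$

In particular $h^{0,1}=h^{0,2}=0$, so $X$ is a Calabi-Yau threefold.

The preimage of $S$ consists of two disjoint copies $\mathcal F_1,\mathcal F_2$ of $\mathbb P^1\times\mathbb P^1$. Each is ruled over the $t$-line by the curves $C_j=\mathcal F_j\cap D_2$. Since $H^1(\mathcal F_j,K_{\mathcal F_j})=0$, both families persist under all small deformations of $X$.

For $L=aS+b_1D_1+b_2D_2-\sum m_iE_i$ we have $L\cdot C_j=b_1-2a$. The intersection numbers on $Y$ are

$$\begin{aligned}L^2S&=2(b_1-2a)(b_2-2a),&L^2D_1&=2a(b_2-a),\\ L^2D_2&=2a(b_1-a)-\textstyle\sum m_i^2,&L^2E_i&=2m_i(b_2-m_i).\end{aligned}\tag{4.2}$$

On $X$ they are twice as large.

### 4.2 The Gauge Bundle

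We start from the sum of line bundles

$$V_0=(L_+\oplus\mathcal O\oplus L_-)\oplus N_1\oplus N_2\oplus N_3\oplus N_4^{\oplus3}\tag{4.3}$$

specified in the table. The last five columns follow from (4.2).

| | $(a,b_1,b_2)$ | $(m_1,\dots,m_5)$ | $L^2S$ | $L^2D_1$ | $L^2D_2$ | $L^2E_{i\le4}$ | $L^2E_5$ |
|---|---|---|---|---|---|---|---|
| $L_+$ | $(0,1,0)$ | $(1,1,1,1,1)$ | 0 | 0 | −5 | −2 | −2 |
| $L_-$ | $(1,1,-2)$ | $(1,1,1,1,1)$ | 8 | −6 | −5 | −6 | −6 |
| $N_1$ | $(1,2,-8)$ | $(1,1,1,1,1)$ | 0 | −18 | −3 | −18 | −18 |
| $N_2$ | $(0,0,4)$ | $(1,1,1,1,0)$ | 0 | 0 | −4 | 6 | 0 |
| $N_3$ | $(0,0,2)$ | $(2,0,0,0,0)$ | 0 | 0 | −4 | 0 | 0 |
| $N_4$ (each of three) | $(0,0,2)$ | $(0,0,0,0,1)$ | 0 | 0 | −1 | 0 | 2 |
| Sum | $(2,4,2)$ | $(6,4,4,4,6)$ | 8 | −24 | −24 | −20 | −20 |

The bundles $L_\pm$ have degree $\pm1$ on $C_j$, and the $N_k$ have degree zero. The last row shows that $c_1(V_0)$ is even.

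*Anomaly Cancellation*

For an effective divisor $Z$ on $X$, Riemann-Roch gives $c_2(X)\cdot Z=12\chi(\mathcal O_Z)-2Z^3$. There are three cases to check.

- The preimage of $S$ gives $-8$.
- General members of $|D_1|$ and $|D_2|$ are K3 surfaces and give $24$.
- The preimage of $E_i$ is a conic bundle over $\mathbb P^1$, with $\chi(\mathcal O)=1$ and cube $-4$. It gives $20$.

These are the negatives of the sums in the table, which equal ${\rm ch}_2(V_0)\cdot Z$ on $X$. By adjunction, $c_2(X)$ is the pullback of $c_2(Y)+c_1(Y)^2$. The group $H^4(Y,\mathbb Z)$ is torsion-free and dual to the lattice spanned by our eight divisors. So the anomaly condition holds exactly, with no five-branes.

Indeed the condition already holds on $Y$, and $H^3(Y)=0$. The Abel-Jacobi class that could produce a classical Chern-Simons superpotential [15] therefore vanishes. This remains true when $X$ is deformed, because the part of $H^1(X,TX)$ that is odd under the covering involution is $H^1(Y,\Omega^2_Y)=0$.

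*The Kähler Class*

Set $\mu(L)=\frac12\int_XJ^2L$. Every bundle in the table has slope zero if

$$\mu(S)=2,\quad\mu(D_1)=6,\quad\mu(D_2)=1,\quad\mu(E_i)=(1,1,1,1,2).\tag{4.4}$$

We seek a solution of the form

$$J=\sum_ik_i(H-E_i)+\Big(e-\sum_ik_i\Big)H+\ell D_1+(\gamma-2e)D_2 .\tag{4.5}$$

By (4.2), the conditions (4.4) become

$$e(\gamma-e)=3,\qquad k_i(\gamma-k_i)=\tfrac12\mu(E_i),\qquad\ell(\gamma-2e)=1,\qquad2e(e+\ell)-\sum k_i^2=1 .$$

We solve the first three for $e$, $k_i$ and $\ell$, taking the smaller roots. The left side of the fourth is then about $1.27$ at $\gamma=5$ and $0.77$ at $\gamma=6$, so a solution lies between them. Throughout this interval,

$$e>0.55,\qquad k_i<0.21,\qquad\ell<0.28,\qquad\gamma-2e>3 .\tag{4.6}$$

Also $k_i<\mu(E_i)/[2(\gamma-e)]$, which gives $\sum k_i<e$.

Thus (4.5) is a positive combination of base-point-free classes whose sum is positive on every curve. It follows that $J$ is a Kähler class, at which $V_0$ is polystable. We scale $J$ to large volume.

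*Curves of Small Area*

The curves $C_j$ have area $\ell$. Consider any irreducible curve of area at most $\ell$. By (4.5) and (4.6), its degree on $D_2$ is zero.

If its degree on $D_1$ is positive, that degree is one and its degree on $H$ is zero. Its intersection with $S$ is then negative, so it is one of the $C_j$.

Otherwise it covers a fiber component of $Y\to\mathbb P^1\times\mathbb P^1$. These components have areas $e$, $e-k_i$ and $k_i$, and the first two exceed $\ell$. So the only other curves of area at most $\ell$ cover the rulings of the $E_i$.

### 4.3 The Light Fields

We deform only the first three summands of (4.3). The relevant cohomology follows from (4.1) and two standard facts. Under $Y\to Y_0$, the derived pushforwards of $\mathcal O(\sum E_i)$ and $\mathcal O(-\sum E_i)$ are $\mathcal O$ and the ideal sheaf of $\bigcup\Gamma_i$. Under $Y_0\to\mathbb P^1\times\mathbb P^1$, those of $\mathcal O(-S)$ and $\mathcal O(S)$ are $0$ and $\mathcal O\oplus\mathcal O(-2,-2)$.

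It follows that $L_+^{-1}$, $L_-^{-1}$ and $L_+L_-^{-1}$ have no cohomology on $Y$. We treat their inverses in turn.

For $L_+$, restriction to the five curves embeds $H^0(\mathcal O(1,0))=\mathbb C^2$ in $\mathbb C^5$. The only cohomology is $H^1(L_+)=\mathbb C^5/\mathbb C^2$.

For $L_-=L_+(S-2D_2)$, the restriction to $S$ is $\mathcal O(-1,-4)$, which has no cohomology. Multiplication by $\sigma$ therefore identifies $H^*(L_+(-2D_2))$ with $H^*(L_-)$. Let $\alpha$ generate $H^1(\mathcal O(0,-2))$. Restriction to the curves now shows that the only cohomology is $H^2(L_-)=(\mathbb C^5/\mathbb C^2)\,\sigma\alpha$.

For $L_-L_+^{-1}=\mathcal O(S-2D_2)$, the cohomology is that of $\mathcal O(0,-2)\oplus\mathcal O(-2,-4)$. So $H^1$ is spanned by $\sigma\alpha$, and $h^2=3$.

Serre duality on $X$ now gives the complete list of bundle moduli in this sector. The charges refer to the three $U(1)$ groups acting on $L_+$, $\mathcal O$ and $L_-$.

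| Field | Group | Number | Charges |
|---|---|---|---|
| $x$ | $H^1(L_+)$ | 3 | $(1,-1,0)$ |
| $y$ | $H^1(L_-^{-1})$ | 3 | $(0,1,-1)$ |
| $w$ | $H^1(L_+L_-^{-1})$ | 3 | $(1,0,-1)$ |
| $\Sigma$ | $H^1(L_-L_+^{-1})$ | 1 | $(-1,0,1)$ |

The class $\sigma\alpha$ survives small deformations of $X$, because the surfaces $\mathcal F_j$ and the pencil $|D_2|$ do. By semicontinuity and the index theorem, the whole spectrum is then locally constant.

We have also shown that multiplication by $\sigma\alpha$ is an isomorphism $H^1(L_+)\to H^2(L_-)$. The classical Yukawa coupling is therefore nondegenerate, and in suitable bases it is

$$\Sigma\;x\cdot y=\Sigma\,(x_1y_1+x_2y_2+x_3y_3).\tag{4.7}$$

## 5. The Quantum Moduli Space

Near the wall (4.4), the vacua are described by a four-dimensional gauge theory [9]. Its $U(1)$ factors shift the axions, so that an instanton factor has charges equal to the degrees of the line bundles on the curve. Its Fayet-Iliopoulos terms are proportional to the slopes. The moduli space is the quotient of the $F$-flat locus by the complexified gauge group.

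### 5.1 The Deformed Constraint

All bundle fields not listed above are charged under the $U(1)$ groups that act on the $N_k$ or on the rank-three summand as a whole. The instanton factors $q_j$ of the curves $C_j$ are neutral under these groups. We may therefore set the unlisted fields to zero consistently.

The smaller instantons found in Section 4.2 do not disturb this locus. A configuration of total degree $d\geq1$ over the rulings of the $E_i$ has charge $2d$ under the $U(1)$ of the rank-three summand and charge $d$ under that of $N_1$. A field from the adjoint of $SO(32)$ carries at most two units of charge in total. Any term generated by these instantons thus contains at least two unlisted fields, and it vanishes on our locus together with its first derivatives. The two families are the leading nonperturbative effect.

Each $q_j$ has charges $(1,0,-1)$, as do $w$ and the products $x_ky_l$. Every invariant monomial is therefore $\Sigma^n$ times a monomial of degree $n$ in these quantities. There is no term with $n=0$, since $V_0$ is a perturbative vacuum for all nearby complex structures. There is no term $\Sigma w$, since both fields remain massless. Hence

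$$W=\Sigma\,(x\cdot y+\Lambda)+O(\Sigma^2),\qquad\Lambda=\kappa_1q_1+\kappa_2q_2,\tag{5.1}$$

where the $\kappa_j$ depend only on the complex structure of $X$.

To find $\kappa_j$, we evaluate $W$ on the classical branch $x=y=w=0$, $\Sigma\neq0$. There the bundle has the form (3.10), with extension class $\Sigma\,\sigma\alpha$, and the other summands are trivial on $C_j$. The section $\sigma$ vanishes to first order on each $\mathcal F_j$, and $\alpha$ restricts to the generator of $H^1(\mathcal B,K_{\mathcal B})$. By (3.11),

$$\kappa_1\neq0,\qquad\kappa_2\neq0 .\tag{5.2}$$

The two terms in $\Lambda$ cannot cancel identically, because $\mathcal F_i\cdot C_j=-2\delta_{ij}$ shows that the classes of $C_1$ and $C_2$ are independent. So the families generate a nonzero superpotential on this branch, which answers the first question.

On the other side of the wall lies the branch

$$\mathcal M_0=\{\Sigma=0,\ \ x\cdot y=0,\ \ x\neq0,\ y\neq0\}/G_{\mathbb C}.$$

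Here $G$ is the product of the $U(1)$ gauge groups, and $w$ and the geometric moduli are further coordinates. This branch describes rank-three bundles with successive quotients $L_+,\mathcal O,L_-$. By (2.2), it is deformed to

$$\mathcal M=\{\,x_1y_1+x_2y_2+x_3y_3=-\kappa_1q_1-\kappa_2q_2\,\}/G_{\mathbb C}.\tag{5.3}$$

Higher powers of the $q_j$, including multiple covers, multiply $\Sigma^2$. Equation (5.3) is therefore valid to all orders in $q_1$ and $q_2$. Before the quotient, it is the same quadric that appears in $SU(2)$ gauge theory with two flavors [4].

### 5.2 Nontriviality of the $F$-Term

In (2.3) we take $v=(\bar x_i/|x|^2)\,\partial/\partial y_i$. The $F$-term (1.1) is then represented by the gauge-invariant tensor

$$\omega=(\kappa_1q_1+\kappa_2q_2)\;\bar\partial\!\left(\frac{\bar x_i}{|x|^2}\right)\frac{\partial}{\partial y_i}.\tag{5.4}$$

A nontrivial deformation of a quadric can become trivial at first order after a gauge quotient. We must therefore test (5.4) on $\mathcal M_0$ itself.

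*A Class on the Flag Variety*

The map $(x,y)\mapsto([x],[y])$ defines a surjection

$$\varpi:\mathcal M_0\to{\rm Fl}=\{x\cdot y=0\}\subset\mathbb P=\mathbb P^2\times\mathbb P^2 .$$

Because of its charges, each $q_j$ is a nowhere-vanishing section of $\varpi^*\mathcal O(1,1)$. From (5.4) we find $d\varpi(\omega)=\Lambda\,\varpi^*\eta$, where $\eta\in H^1({\rm Fl},T{\rm Fl}(-1,-1))$ is the extension class of

$$0\to T{\rm Fl}\to T\mathbb P|_{\rm Fl}\to\mathcal O(1,1)\to0 .\tag{5.5}$$

If $\eta$ vanished, (5.5) would split, and $T\mathbb P(-1,-1)$ would have a nonzero section on ${\rm Fl}$. For the first factor of $\mathbb P$, the Euler sequence reads

$$0\to\mathcal O(-1,-1)\to\mathcal O(0,-1)^{\oplus3}\to T\mathbb P^2(-1,-1)\to0 .$$

On ${\rm Fl}$ we have $H^0(\mathcal O(0,-1))=0$, and $H^1(\mathcal O(-1,-1))=0$ by Kodaira vanishing. So this factor has no section, and by symmetry neither does the second. Hence $\eta\neq0$.

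*Lifting to the Moduli Space*

The compact torus of axion shifts acts holomorphically on $\mathcal M_0$ and preserves the fibers of $\varpi$. We claim that there is no relation

$$d\varpi(\omega)=\bar\partial U+\Theta\tag{5.6}$$

in which $U$ is a smooth section of $\varpi^*T{\rm Fl}$ and $\Theta$ is invariant under this torus.

Suppose there were. The characters of $q_1$ and $q_2$ are distinct and nontrivial. Projecting (5.6) onto the first gives $\kappa_1q_1\varpi^*\eta=\bar\partial U_1$. By (5.2) we may set $U'=U_1/(\kappa_1q_1)$. This section is torus-invariant and satisfies $\bar\partial U'=\varpi^*\eta$.

Now set $w=0$ and fix the complex structure of $X$. The fibers of $\varpi$ are then domains parametrized by complexified Kähler moduli, and the axion shifts span their tangent spaces over $\mathbb C$. Along these fibers $U'$ is holomorphic and invariant, so it is constant. It descends to ${\rm Fl}$ and makes $\eta$ exact, which is a contradiction.

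Taking $\Theta=0$ in (5.6), we conclude that

$$[\omega]\neq0\quad\text{in }H^1(\mathcal M_0,T\mathcal M_0).\tag{5.7}$$

Together with (5.3), this answers the second question.

Finally, suppose that the fibration of $\mathcal M_0$ over the moduli of $(X,V)$ survived to first order, possibly with a deformed base. The projection of $\omega$ along this fibration would then be cohomologous to a form pulled back from the base. Such a form is invariant under axion shifts, and $\varpi$ factors through the base, so (5.6) would hold. The fibration is therefore destroyed, which answers the third question.

One can see this directly in (5.3). When $\Lambda\neq0$, the point $([x],[y])$ lies off the flag variety, where it no longer defines a holomorphic bundle of this type.

*Closing Remarks*

Our physical inputs are the standard ones: localization of the twisted worldsheet theory, anomaly cancellation as described in [1,3], and the effective theory at a stability wall [9]. We have computed the complete deformation class at order $q_j$, without evaluating the particular current correlator written in [1].

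Equation (5.3) omits curves in other classes of larger area, whose effects are exponentially smaller at large volume. Formula (3.8) does not cover families with reducible fibers. Nor does it cover bases of genus $g\geq1$ when $V$ is trivial on the generic fiber, since the dependence of the other one-loop factors on $\psi_0\rho_0$ must then be kept.

## References

1. C. Beasley and E. Witten, "New Instanton Effects in String Theory," hep-th/0512039.
2. M. Dine, N. Seiberg, X. G. Wen and E. Witten, "Nonperturbative Effects on the String World Sheet," Nucl. Phys. B278 (1986) 769.
3. E. Witten, "World-Sheet Corrections via D-Instantons," hep-th/9907041.
4. N. Seiberg, "Exact Results on the Space of Vacua of Four-Dimensional SUSY Gauge Theories," hep-th/9402044.
5. C. Beasley and E. Witten, "New Instanton Effects in Supersymmetric QCD," hep-th/0409149.
6. C. Beasley and E. Witten, "Residues and World-Sheet Instantons," hep-th/0304115.
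7. S. Katz and E. Sharpe, "Notes on Certain (0,2) Correlation Functions," hep-th/0406226.
8. P. Berglund, P. Candelas, X. de la Ossa, E. Derrick, J. Distler and T. Hübsch, "On the Instanton Contributions to the Masses and Couplings of $E_6$ Singlets," hep-th/9505164.
9. L. B. Anderson, J. Gray, A. Lukas and B. Ovrut, "Stability Walls in Heterotic Theories," arXiv:0905.1748.
10. E. I. Buchbinder and B. A. Ovrut, "Non-vanishing Superpotentials in Heterotic String Theory and Discrete Torsion," arXiv:1611.01922; E. I. Buchbinder, A. Lukas, B. A. Ovrut and F. Ruehle, "Heterotic Instantons for Monad and Extension Bundles," arXiv:1912.07222.
11. P. S. Aspinwall and B. Gaines, "Rational Curves and (0,2)-Deformations," arXiv:1404.7802.
12. R. Blumenhagen, M. Cvetič, R. Richter and T. Weigand, "Lifting D-Instanton Zero Modes by Recombination and Background Fluxes," arXiv:0708.0403.
13. I. García-Etxebarria, F. Marchesano and A. M. Uranga, "Non-perturbative F-terms Across Lines of BPS Stability," arXiv:0805.0713.
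14. R. Blumenhagen, G. Honecker and T. Weigand, "Supersymmetric (Non-)Abelian Bundles in the Type I and SO(32) Heterotic String," hep-th/0507041.
15. L. B. Anderson, J. Gray, A. Lukas and J. Wang, "Chern-Simons Invariants and Heterotic Superpotentials," arXiv:2006.03082.
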